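# Finite rigidity of disk complexes without injectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korkmaz and Schleimer proved that every automorphism of the disk complex of a genus $g$ handlebody with $n$ spots is geometric when $2g+n\ge5$. In the same range, we show that the disk complex is exhausted by finite subgraphs on which every edge-preserving map to a curve graph of no greater complexity is geometric. No injectivity is assumed. We also prove rigidity of the non-separating disk complex for $g\geq 3$, which solves a problem of Korkmaz and Schleimer. Finally, we obtain an exhaustion of the curve graph by finite rigid sets that needs no local injectivity hypothesis.

## 1. Introduction

Let $V=V_{g,n}$ be a genus $g$ handlebody with $n$ spots, that is, $n$ disjoint disks on its boundary. Deleting the spots from $\partial V$ gives the *boundary surface* $S=S_{g,n}$, which we regard as punctured. Its complexity is $\xi(S)=3g-3+n$. The extended mapping class group $\mathrm{Mod}^\pm(S)$ contains the handlebody group $\mathcal H(V)$.

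A *curve* is an isotopy class of essential, non-peripheral simple closed curves. Two curves are *adjacent* if they are distinct and disjoint. This defines the curve graph $\mathcal C(S)$, and we regard every set of curves as an induced subgraph. A *meridian* is a curve bounding a disk in $V$. The meridians form the graph $\mathcal D(V)$, the one-skeleton of the disk complex. The non-separating meridians form the graph $\mathcal N(V)$.

A *morphism* is a map of vertices that sends adjacent vertices to adjacent vertices. It may identify non-adjacent vertices or make them adjacent. It is *locally injective* if it is injective on the star of each vertex.

### Previous results

* Korkmaz and Schleimer [KS] proved that $\mathrm{Aut}\,\mathcal D(V)\cong\mathcal H(V)$ when $2g+n\ge5$. They asked for the same result for $\mathcal N(V)$ in large genus [KS, Problem 4.2].
* Hensel [He, Theorem 4.2] strengthened their theorem for unspotted handlebodies. He showed that every *superinjective* map $\mathcal D(V)\to\mathcal C(\partial V)$, meaning one that preserves both disjointness and intersection, is induced by a mapping class. He expected injectivity to suffice. This is the strongest earlier result on maps of $\mathcal D(V)$ that I know.
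* For curve graphs, Aramayona and Leininger [AL1, AL2] constructed exhaustions by finite sets on which every *locally injective* morphism to the same curve graph is geometric.
* Hernández Hernández [HH1, HH2] and Irmak [Ir1, Ir2] dropped injectivity for morphisms defined on the *whole* curve graph. Hernández Hernández also treated other targets of no greater complexity.

### New results

**Theorem A.** *Suppose $2g+n\ge5$. Every finite subset of $\mathcal D(V)$ lies in a finite set $X\subset\mathcal D(V)$ with the following properties. Let $S'$ be a connected surface with $\xi(S')\le\xi(S)$, other than $S_{1,2}$ and $S_{2,0}$.*

1. *Every morphism $X\to\mathcal C(S')$ is induced by a homeomorphism $S\to S'$, unique up to isotopy.*
2. *If $S'$ is the boundary surface of a spotted handlebody $V'$ and the morphism takes values in $\mathcal D(V')$, then it is induced by a homeomorphism $V\to V'$.*

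*The same conclusions hold with $\mathcal D(V)$ in place of $X$.*

In particular, every graph endomorphism of $\mathcal D(V)$ comes from $\mathcal H(V)$, and Hensel's expectation holds. Compared with his theorem, superinjectivity is dropped, the domain may be finite, spots are allowed, and the target surface may vary.

Both numerical hypotheses are sharp. When $2g+n=4$, the graph $\mathcal D(V)$ has uncountably many automorphisms [KS, §4]. Also, deleting a point that lies on no simple closed geodesic embeds $\mathcal C(S_{g,n})$ in $\mathcal C(S_{g,n+1})$. The two excluded targets have the same curve graphs as $S_{0,5}$ and $S_{0,6}$.

**Theorem B.** *Suppose $g\ge3$. If $(g,n)\ne(3,0)$, Theorem A holds with $\mathcal N(V)$ in place of $\mathcal D(V)$. If $(g,n)=(3,0)$, it holds with $\mathcal N(V)$ for locally injective morphisms. In all these cases $\mathrm{Aut}\,\mathcal N(V)\cong\mathcal H(V)$.*

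This solves [KS, Problem 4.2]. We do not decide whether local injectivity is needed for $V_{3,0}$.

**Theorem C.** *Let $S$ be a connected surface with $\xi(S)\ge2$. Every finite subset of $\mathcal C(S)$ lies in a finite set $X\subset\mathcal C(S)$ such that every morphism $X\to\mathcal C(S')$, with $S'$ connected and $\xi(S')\le\xi(S)$, extends to an isomorphism $\mathcal C(S)\to\mathcal C(S')$.*

The proofs use one induction on complexity, over a class of graphs closed under taking suitable links. Some of these graphs do admit non-geometric morphisms, which fold them. We show that a morphism either folds everywhere or is geometric. Folding is then excluded by the non-planarity of $K_5$.

Cutting along disks, regluing, and propagating a twist normalization follows the strategy of [KS]. Gluing rigid sets along subsets with trivial stabilizer is an idea from [AL2]. Recording separation by a partition of the punctures is borrowed from Putman [P1].

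## 2. Preliminaries

Surfaces are orientable and of finite type, and all their components have negative Euler characteristic. For a disconnected surface $R$, the complexity $\xi(R)$ is the sum over the components, and $\mathcal C(R)$ is the join of their curve graphs. A *pair of pants* is $S_{0,3}$. Two curves *cross* if their intersection number is positive. We write $T_a$ for the Dehn twist about $a$.

Removing a multicurve $\sigma$ from $S$ creates new punctures, which we call the *scars* of its curves. If $\sigma$ consists of meridians, each component $W$ of $S\setminus\sigma$ is the boundary surface of a spotted handlebody. The meridians of that handlebody are exactly the meridians of $V$ that are curves on $W$. If $W$ is planar, all its curves are meridians. A *cut system* is a multicurve with connected planar complement.

We use the following known facts.

**(F1)** (Ivanov, Korkmaz, Luo [Iv, Ko, Lu].) Hyperelliptic quotients give isomorphisms $\mathcal C(S_{1,2})\cong\mathcal C(S_{0,5})$ and $\mathcal C(S_{2,0})\cong\mathcal C(S_{0,6})$. Under the first, the separating curves correspond to the curves whose twice-punctured side contains one distinguished puncture. For connected surfaces of complexity at least $2$, other than $S_{1,2}$ and $S_{2,0}$, every isomorphism of curve graphs is induced by a homeomorphism.

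The action of $\mathrm{Mod}^\pm(S_{0,k})$ on curves is faithful for $k\ge5$. For $k=4$ its kernel is a Klein four-group acting freely on the punctures.

**(F2)** (Pentagon lemma; [Ko, Theorem 3.2], [Lu, Lemma 4.2].) The graph $\mathcal C(S_{0,5})$ has only one embedded $5$-cycle up to homeomorphism.

**(F3)** (See [FM, Chapters 5 and 9].) Place the punctures of a sphere in convex position in the plane, with possibly one of them at $\infty$. For a set $I$ of finite punctures, let $c_I$ bound a neighborhood of its convex hull. The twists about the $c_{ij}$ generate the pure mapping class group $\mathrm{PMod}$. By the lantern relation, the twists about $c_{ij},c_{jk},c_{ik}$, in a suitable order, have product $T_{c_{ijk}}$. The group $\mathrm{PMod}$ is transitive on the curves inducing a given partition of the punctures.

**(F4)** (A form of Putman's trick [P2].) Suppose a group acts on a graph, and $Y$ is a connected subgraph meeting every vertex orbit. If the group is generated by elements that each fix a vertex of $Y$, then the graph is connected. Indeed, the component containing $Y$ is invariant.

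**Lemma 2.1.** *Let $W$ be the boundary surface of a spotted handlebody, with $\chi(W)\le-2$.*

1. *Every curve on $W$ crosses a meridian.*
2. *Let $Z$ be a nonempty set of curves invariant under all meridian twists. There is a finite nonempty $Z_0\subset Z$ with the following property. If $f\in\mathrm{Mod}^\pm(W)$ fixes each curve of $Z_0$, and either $\chi(W)\le-3$ or $f$ fixes a puncture, then $f=1$.*

*Proof.* Take a cut system $c=\{c_i\}$ of meridians. Cutting along all its curves except $c_i$ gives a torus with at least two punctures. In this torus, join two distinct punctures by an arc meeting $c_i$ once. The boundary $m_i$ of a neighborhood of the arc is a meridian that crosses $c_i$ and no other $c_j$.

A curve crossing no $c_i$ either belongs to $c$ or lies in $W\setminus c$. The latter is a sphere with at least four punctures, all of whose curves are meridians. This proves (1).

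The set $Z$ fills $W$. Otherwise the boundary of the subsurface it fills would be a nonempty multicurve invariant under all meridian twists, contrary to (1). So some finite subset of $Z$ fills, and therefore has finite stabilizer. Enlarge it to a finite $Z_0\subset Z$ with the same pointwise stabilizer as $Z$.

Let $f$ be as in (2). Given a meridian $m$, choose $z\in Z$ crossing it. The curves $T_m^k(z)$ are fixed by $f$ and converge projectively to $m$, so $f(m)=m$. Hence $f$ preserves $c$ and fixes every curve on $W\setminus c$. This sphere has $2-\chi(W)$ punctures, so $f$ is trivial on it by (F1). Thus $f$ is a multitwist along $c$. It fixes each $m_i$, so it is trivial. ∎

### Admissible pairs

Let $\mathcal P$ be a partition of the punctures of $S$ into *blocks*. Let $\mathcal D(V,\mathcal P)$ be the set of meridians that either are non-separating or separate two punctures of the same block.

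Call $(S,\mathcal G)$ *admissible* if $2g+n\ge5$ and one of the following holds:

* $\mathcal G=\mathcal D(V)$;
* $\mathcal G=\mathcal D(V,\mathcal P)$, where either some block has size at least $3$, or $g+\#\{\text{blocks of size }2\}\ge3$.

In genus zero the first case is an instance of the second, with one block. Taking all blocks to be singletons shows that $\mathcal N(V)$ is admissible for $g\ge3$. Every admissible $\mathcal G$ contains $\mathcal N(V)$ and is invariant under meridian twists.

Distinct curves $x,x'\in\mathcal G$ form a *twin pair* if there is a multicurve $\sigma\subset\mathcal G$ such that $x,x'$ are curves on a four-punctured sphere component $Q$ of $S\setminus\sigma$ and induce the same partition of the punctures of $Q$.

**Lemma 2.2.** *Let $(S,\mathcal G)$ be admissible, let $\sigma\subset\mathcal G$ be a nonempty multicurve, and let $Q$ be a non-pants component of $S\setminus\sigma$. Then $Q$ contains a curve of $\mathcal G$. If $\chi(Q)\le-2$, there is a twin pair whose defining multicurve contains $\sigma$.*

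*Proof.* The first assertion is clear if $Q$ has positive genus or $\mathcal G=\mathcal D(V)$. Otherwise, form a space $\widehat S$ by filling in the punctures of $S$ and identifying those in each block. A meridian lies in $\mathcal G$ exactly when it does not separate $\widehat S$.

Choose a scar in $Q$. Its curve does not separate $\widehat S$, so a path in $\widehat S\setminus Q$ joins this scar to another puncture of $Q$. Any curve on $Q$ separating these two punctures lies in $\mathcal G$.

Now suppose $\chi(Q)\le-2$. Cut $Q$ along a cut system of meridians. While the resulting sphere has at least five punctures, cut it along a curve of $\mathcal G$ and keep a side with at least four. We reach a four-punctured sphere, which contains some $x\in\mathcal G$. If $y$ is another curve on it, then $x,T_y(x)$ is a twin pair. ∎

Sections 3–5 prove the following dichotomy.

**Proposition 2.3.** *Let $(S,\mathcal G)$ be admissible and let $F\subset\mathcal G$ be finite. There is a finite set $X$ with $F\subset X\subset\mathcal G$ and the following property. For every possibly disconnected $R$ with $\xi(R)\le\xi(S)$, every morphism $\varphi\colon X\to\mathcal C(R)$ either*

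* **(a)** *extends to an isomorphism $\mathcal C(S)\to\mathcal C(R)$, or*
* **(b)** *identifies the two curves of every twin pair contained in $F$.*

## 3. The five-punctured sphere

In this section $S=S_{0,5}$ and $\mathcal C=\mathcal C(S)$. Each curve surrounds a unique arc joining two distinct punctures. We identify the curve with this arc and call the pair of endpoints its *type*. Two curves are adjacent exactly when their arcs are disjoint, including endpoints. We use geodesic arcs in a complete hyperbolic metric, so that pairwise disjointness of interiors is realized simultaneously.

A *pentagon* $P$ is the set of sides of a simple closed polygon through all five punctures. It spans a $5$-cycle in $\mathcal C$. Its pointwise stabilizer is $\{1,r_P\}$, where $r_P$ is the reflection in the polygon.

Since $\mathcal C$ has no triangles, a morphism from a $5$-cycle to $\mathcal C$ is injective. The symmetries of a pentagon are realized by homeomorphisms, so (F2) gives:

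$(*)$ *Every morphism from a pentagon to $\mathcal C$ is induced by a mapping class.*

A *wheel* is the set of eight edges of a square pyramid drawn on the sphere, with vertices at the punctures. The apex is its *hub* and the square is its *rim*. A pentagon together with one diagonal has trivial pointwise stabilizer. Hence so does a wheel.

**Lemma 3.1.** *Every morphism $\varphi$ from a wheel to $\mathcal C$ is induced by a unique mapping class.*

*Proof.* Label the hub $0$ and the rim $1,2,3,4$. The wheel contains the pentagons
$$P=(0,1,2,3,4),\quad P'=(0,2,3,4,1),\quad P''=(0,3,2,1,4),\quad P'''=(0,2,1,4,3).$$
By $(*)$ we may assume that $\varphi$ is the identity on $P$.

Let $h',h''$ induce $\varphi$ on $P',P''$. Since $h'$ fixes the arcs $23$ and $34$, it fixes the punctures $2,3,4$. Similarly $h''$ fixes $1,2,3$. Thus $\varphi(14)=h'(14)=h''(14)$ has endpoints $1$ and $4$. It follows that $h'$ and $h''$ fix all punctures, and so $\varphi$ preserves types.

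Arcs in a common pentagon have images with disjoint interiors. The arc $14$ shares a pentagon with each side of $P$, so $\varphi(14)$ is one of the two diagonals of $P$ joining $1$ to $4$. After composing with $r_P$ if necessary, $\varphi$ fixes $14$, and hence the whole rim.

Each of $02$ and $03$ shares a pentagon with each rim edge. Their images therefore lie in the once-punctured disk bounded by the rim. That disk has only one arc from $0$ to a given corner. So $\varphi$ fixes $02$ and $03$. ∎

Let $\mathcal G_{ij}$ be the set of curves whose type is not $\{i,j\}$.

**Lemma 3.2.** *Every finite subset of $\mathcal G_{45}$ lies in a finite $X\subset\mathcal G_{45}$ such that every morphism $\varphi\colon X\to\mathcal C$ either is induced by a mapping class or is constant on each type.*

*Proof.* Let $B$ be the set of nine edges of a triangular bipyramid with equator $1,2,3$ and poles $4,5$. It is the union of the wheels $B\setminus\{23\}$ and $B\setminus\{13\}$. These share the pentagon $(4,3,5,1,2)$ and its diagonal $14$. By Lemma 3.1, every morphism $B\to\mathcal C$ is induced by a unique mapping class.

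The set $B$ contains six pentagons $P_{ijk}=(4,i,5,j,k)$, where $\{i,j,k\}=\{1,2,3\}$. Let $\Omega$ be the set of their reflections.

Let $P=P_{ijk}$ and let $e$ be one of its sides $5j$, $jk$, $k4$. Exchanging the endpoints of $e$ in the cyclic order gives $P'=P_{kji}$, $P_{ikj}$, $P_{jik}$, respectively. The two new sides of $P'$ are disjoint diagonals of $P$ with interleaved endpoints, so they lie on opposite sides of $P$. Hence $P'=H(P)$ for a left or right half-twist $H$ about $e$. Since $r_PHr_P=H^{-1}$, we get
$$r_{P'}r_P=H^2=T_e^{\pm1}.\tag{1}$$

Thus $G=\langle\Omega\rangle$ contains the twists about all edges of $B$. By (F3), the twists about the sides of one pentagon generate $\mathrm{PMod}(S)$, since the lantern relation supplies the diagonals. So $G$ is the group of all extended mapping classes fixing each puncture, and $G\cdot B=\mathcal G_{45}$.

Let $|\cdot|$ denote word length with respect to $\Omega$. For $N$ large enough, the given finite set lies in
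$$X=\bigcup_{|\gamma|\le N+1}\gamma B.$$
Given $\varphi$, let $h_\gamma$ be the mapping class inducing it on $\gamma B$. Let $\varepsilon(\gamma)=\pm1$ record whether $h_\gamma$ preserves orientation.

We claim that for $|\gamma|\le N$, the sign $\varepsilon(\gamma r)$ is independent of $r\in\Omega$. If $e$ is $5j$ or $k4$, the other three punctures span a face of $B$, and $T_e$ fixes the sides of that face. By (1), the bipyramids $\gamma r_PB$ and $\gamma r_{P'}B$ share a face. A mapping class fixing each side of a face fixes its corners and preserves its unpunctured interior, so it preserves orientation. Hence $\varepsilon(\gamma r_P)=\varepsilon(\gamma r_{P'})$. The moves $ijk\mapsto kji$ and $ijk\mapsto jik$ connect all six pentagons, which proves the claim.

So $\delta(\gamma)=\varepsilon(\gamma)\varepsilon(\gamma r)$ is well defined for $|\gamma|\le N$. Since $r^2=1$, we have $\delta(\gamma r)=\delta(\gamma)$ whenever both are defined. Therefore $\delta$ is constant.

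For $r=r_P$, the maps $h_\gamma$ and $h_{\gamma r}$ agree on $\gamma P$. Hence $h_\gamma^{-1}h_{\gamma r}$ is $1$ or $\gamma r\gamma^{-1}$, according to the sign of $\delta$.

If $\delta=1$, all the $h_\gamma$ coincide, and $\varphi$ is induced by a mapping class. If $\delta=-1$, then $h_{\gamma r}\gamma r=h_\gamma\gamma$, so $h_\gamma\gamma=h_1$ for all $|\gamma|\le N+1$. Thus $\varphi(\gamma x)=h_1(x)$ for $x\in B$. Since $G$ preserves types and $B$ has one curve of each type in $\mathcal G_{45}$, the map $\varphi$ is constant on each type. ∎

The second alternative does occur: sending each curve to the edge of $B$ of the same type is a morphism $\mathcal G_{45}\to B$. It disappears when all ten types are present.

**Lemma 3.3.** *Every finite $F\subset\mathcal C$ lies in a finite $X\subset\mathcal C$ such that every morphism $X\to\mathcal C$ is induced by a mapping class.*

*Proof.* Enlarge $F$ so that it contains:

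* a wheel with hub $3$ and rim $1,4,2,5$;
* two distinct curves of type $\{1,3\}$;
* for each two disjoint types, a pair of adjacent curves of those types.

Apply Lemma 3.2 to $F\cap\mathcal G_{45}$ and to $F\cap\mathcal G_{12}$, and let $X$ be the union of the two resulting sets. Let $\varphi\colon X\to\mathcal C$ be a morphism. Both sets contain the two curves of type $\{1,3\}$, so the same alternative of Lemma 3.2 holds on both.

In the first alternative, the two mapping classes agree on the wheel, so they are equal.

In the second, $\varphi|_F$ is constant on each type. It therefore defines a morphism to $\mathcal C$ from the graph of the ten types, in which disjoint types are adjacent. Any two types lie on a common $5$-cycle of that graph, because any two edges of $K_5$ lie on a Hamiltonian cycle. By (F2), any two of the ten image arcs are distinct sides of a pentagon. They therefore have distinct pairs of endpoints and disjoint interiors. This embeds $K_5$ in the sphere, which is impossible. ∎

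*Proof of Proposition 2.3 when $\xi(S)=2$.* Here $S=S_{0,5}$ and some block has size at least three. So $\mathcal G$ is $\mathcal C$ or, after relabeling, $\mathcal G_{45}$. Enlarge $F$ to contain a pentagon, and take $X$ from Lemma 3.3 or Lemma 3.2.

If no component of $R$ has complexity two, then $\mathcal C(R)$ is bipartite and there is no morphism $X\to\mathcal C(R)$. Otherwise $\mathcal C(R)\cong\mathcal C$ by (F1). Twins have the same type, so the lemmas give the result. ∎

For later use, note that when $\mathcal G=\mathcal C(S_{0,5})$, this choice of $X$ always gives alternative (a).

## 4. Pivots

Let $(S,\mathcal G)$ be admissible with $\xi(S)\ge3$. For $a\in\mathcal G$, let $L(a)$ be the set of curves of $\mathcal G$ adjacent to $a$. We now specify the curves along which the induction cuts.

If $g\ge1$, a *pivot* is a non-separating meridian.

If $g=0$, so that $n\ge6$, group the punctures into *classes* as follows.

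* The singleton blocks, if there are any, together form one class.
* Each block of size two is a class.
* If there is only one block of size at least three, and its size is exactly three, it is a class. We call it the *special* class.
* Every remaining puncture is a class by itself.

Let $K$ be the complete multipartite graph that joins punctures in different classes. A *pivot* is a curve bounding a twice-punctured disk whose punctures are joined in $K$.

**Every vertex of $K$ has degree at least three.** Indeed, by admissibility at least three punctures lie outside the class of singleton blocks, and every other class has size at most $3\le n-3$.

For a pivot $a$ in any genus, define a graph $\Lambda(a)$. Its vertices are the pivots adjacent to $a$. Two of them, $b$ and $d$, are joined if some curve of $L(b)\cap L(d)$ crosses $a$. We call such a curve a *witness*.

**Lemma 4.1.**

1. *Each pivot $a$ lies in $\mathcal G$. The surface $S\setminus a$ has exactly one non-pants component $S_a$, and $(S_a,L(a))$ is admissible.*
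2. *If $a,b$ are adjacent pivots, every non-pants component $W$ of $S\setminus(a\cup b)$ has $\chi(W)\le-2$.*
3. *Every curve of $\mathcal G$ is equal or adjacent to a pivot. Every twin pair of $\mathcal G$ is a twin pair of $L(a)$ for some pivot $a$.*
4. *The pivots span a connected graph.*
5. *Each $\Lambda(a)$ is nonempty and connected.*
6. *Suppose $\xi(S)\ge4$. For each pivot $a$ and each puncture $p$ of $S_a$, there is a pivot $b$ adjacent to $a$ such that $p$ is a puncture of a component $W$ of $S_a\setminus b$ with $\chi(W)\le-3$.*

*Proof.* For (2) we must exclude a once-punctured torus. This is clear in genus zero. In positive genus such a component would force $a$ or $b$ to be separating.

Next, if a meridian $y$ crosses $a$ and misses two vertices $b,d$ of $\Lambda(a)$, then $T_y(a)$ is a witness for them. By (2) and Lemma 2.1(1), it follows that

$(\dagger)$ *vertices of $\Lambda(a)$ that are adjacent as curves are joined in $\Lambda(a)$.*

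**Positive genus.** Write $a^\pm$ for the scars of $a$.

(1) Let $V_a$ be $V$ cut along the disk bounded by $a$. Then $L(a)$ is $\mathcal D(V_a)$, or is $\mathcal D(V_a,\mathcal P')$ where $\mathcal P'$ is $\mathcal P$ with the extra block $\{a^+,a^-\}$. Both $2g+n$ and $g+\#\{\text{blocks of size }2\}$ are unchanged.

(3) A separating meridian has a side of positive genus, and that side contains a pivot. Now take a twin pair defined by $\sigma$ and $Q$. If $\sigma$ contains a pivot, use it. Otherwise all curves of $\sigma$ separate, so some component of $S\setminus\sigma$ has positive genus. It is not $Q$, and we use a pivot in it.

(4) This is the usual disk surgery. Let two crossing pivots $x,y$, in minimal position, bound disks meeting only in arcs. Surger the first disk along an outermost subdisk of the second. The two resulting boundary curves miss $x$ and meet $y$ fewer times than $x$ does. Their classes sum to $[x]\ne0$ in $H_1(\partial V;\mathbb Z/2)$, so one of them is a pivot. Induct on the intersection number.

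(5) Suppose $g\ge2$. Every vertex of $\Lambda(a)$ is equal or adjacent to a non-separating meridian of $S_a$. These meridians are vertices of $\Lambda(a)$, and they span a connected graph by the surgery argument. Apply $(\dagger)$.

Suppose $g=1$, so $n\ge3$. The vertices of $\Lambda(a)$ are the curves on the sphere $S_a$ that separate $a^+$ from $a^-$. Put $a^-$ at $\infty$ in (F3). Consider the curves $c_{\{a^+\}\cup J}$, where $J$ is a nonempty proper subset of the $n$ original punctures. They meet every $\mathrm{PMod}(S_a)$-orbit of vertices. Nested sets give adjacent curves, so since $n\ge3$ they span a connected subgraph. The twist about $c_{pq}$ fixes $c_{\{a^+\}\cup\{p,q\}}$. Apply (F4).

(6) If $g\ge2$, take a non-separating meridian $b$ of $S_a$. If $g=1$, then $n\ge4$. Let $b$ surround one scar and one original puncture, both different from $p$. Then $W\cong S_{0,n+1}$.

**Genus zero.** Write $u,v$ for the punctures surrounded by the pivot $a$.

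(1) An edge of $K$ is not a union of blocks, so $a\in\mathcal G$. The set $L(a)$ is defined by the partition obtained by merging the blocks of $u$ and $v$ and replacing $u,v$ by the scar.

If $u,v$ lie in different blocks, the new block is at least as large as each of them, and merging two blocks of size two gives a block of size three. If $u,v$ lie in the same block, then either that block has size at least four, or there is another block of size at least three. In all cases the new partition is admissible.

(3) Let $x\in\mathcal G$. If one side of $x$ contains an edge of $K$, that side contains a pivot equal or adjacent to $x$. Otherwise the two sides of $x$ are the only two classes. Each has at least two elements and so is a union of blocks. This contradicts $x\in\mathcal G$.

For a twin pair, we may take $\sigma$ to consist of the curves bordering $Q$. The four punctures of $Q$ divide those of $S$ into four nonempty sets $U_i$. If some $U_i$ contains an edge of $K$, take a pivot in the corresponding disk. Otherwise each $U_i$ with $|U_i|\ge2$ lies in a class. It is not a union of blocks, since $\sigma\subset\mathcal G$. It must therefore consist of two points of the special class. At most one $U_i$ can do so, which gives $n\le5$, a contradiction.

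(4) First, any two edges of $K$ are connected by a sequence of edges in which consecutive edges are disjoint. It suffices to consider edges $pq$ and $pr$. If some edge avoids $p,q,r$, use it. Otherwise take two further vertices $s,t$. By the degree bound, each is joined to all of $p,q,r$, and we use the sequence $pq,\ rs,\ pt,\ qs,\ pr$.

Place the punctures on the equator so that some edge of $K$ joins consecutive punctures. Each edge of $K$ gives a northern and a southern chord, and each chord gives a pivot. For the chosen edge the two pivots coincide. For disjoint edges, the northern chord of one misses the southern chord of the other. So these pivots span a connected graph, and it meets every $\mathrm{PMod}(S)$-orbit of pivots.

By (F3), the twists about all northern chords generate $\mathrm{PMod}(S)$. Given any two punctures, the degree bound provides an edge of $K$ avoiding both. So each generator fixes one of our southern chords. Apply (F4).

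(5) The graph $K'=K\setminus\{u,v\}$ is complete multipartite with no isolated vertex. Hence it is connected, and any two non-adjacent vertices have a common neighbor.

Apply (F3) to $S_a$ with the scar at $\infty$. The curves $c_{ij}$, for edges $ij$ of $K'$, meet every $\mathrm{PMod}(S_a)$-orbit of vertices of $\Lambda(a)$. Two such curves $c_{ij},c_{ik}$ lie in the disk bounded by $c_{ijk}$. The other side of $c_{ijk}$ in $S$ has at least three original punctures and contains $a$, so it contains a meridian crossing $a$. Thus $c_{ij}$ and $c_{ik}$ are joined, and our curves span a connected subgraph of $\Lambda(a)$.

If $ij$ is an edge of $K'$, the twist about $c_{ij}$ fixes a vertex of this subgraph. If not, let $k$ be a common neighbor of $i$ and $j$. The lantern relation expresses this twist using the twists about $c_{ik},c_{jk},c_{ijk}$, each of which fixes a vertex of the subgraph. Apply (F4).

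(6) Here $n\ge7$. It suffices to find an edge of $K$ avoiding $u,v,p$, since then $W\cong S_{0,n-2}$. If there is none, the remaining punctures of $S$, at least four in number, lie in one class. This must be the class of singleton blocks. Admissibility then forces $\{u,v,p\}$ to be the special class, contradicting that $uv$ is an edge of $K$. ∎

## 5. The inductive step

We prove Proposition 2.3 for $\xi=\xi(S)\ge3$, assuming it in complexity $\xi-1$. Note that if $\xi=3$, then $S$ is $S_{0,6}$ or $S_{1,3}$, and every $S_a$ is a five-punctured sphere.

### Step 0: construction of $X$

Fix adjacent pivots $a_0,b_0$. If $S=S_{0,6}$, choose $a_0$ so that its two punctures do not lie in a common block of size three. This is possible because $K$ is connected.

Choose a finite set $A_0$ of pivots containing $a_0$, $b_0$ and the following.

* The pivots given by Lemma 4.1(3) for each curve of $F$ and each twin pair in $F$.
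* If $\xi\ge4$, the pivots given by Lemma 4.1(6) for $a\in\{a_0,b_0\}$ and every puncture of $S_a$.
* If $\xi=3$, the sets $M(a)$ for all $a\in\{a_0,b_0\}\cup M(a_0)\cup M(b_0)$. Here $M(a)$ is a chosen finite set of pivots adjacent to $a$ that represents every type, in $S_a$, of such a pivot.

Let $E$ be the graph whose vertices are unordered pairs of adjacent pivots, where $\{a,b\}$ is joined to $\{a,d\}$ if $b,d$ are joined in $\Lambda(a)$. By Lemma 4.1(4) and (5), $E$ is connected and every pivot occurs in a vertex of $E$. Choose a finite connected subgraph $E_0$ that contains $\{a_0,b_0\}$ and in which every element of $A_0$ occurs. Let $A$ be the set of pivots occurring in $E_0$. It spans a connected subgraph of $\mathcal G$.

Choose a finite set $F'\subset\mathcal G$ containing $F\cup A$ and the following curves.

**(i)** A witness for each edge of $E_0$.

**(ii)** For each adjacent pair $a,b\in A$, two curves that form a twin pair of both $L(a)$ and $L(b)$. They exist by Lemmas 2.2 and 4.1(2).

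**(iii)** For each adjacent pair $a,b\in A$ and each non-pants component $W$ of $S\setminus(a\cup b)$, the set $Z_0(W)$ given by Lemma 2.1 for $Z=\mathcal G\cap\mathcal C(W)$. This $Z$ is nonempty by Lemma 2.2.

**(iv)** If $S=S_{0,6}$, curves $e_p,a_p,b_p$ for $p=5,6$, defined as follows.

Label the punctures so that $a_0$ surrounds $1,2$ and $b_0$ surrounds $3,4$. For $\{p,q\}=\{5,6\}$, let $e_p$ be a curve adjacent to $a_0$ and $b_0$ that separates $\{1,2,p\}$ from $\{3,4,q\}$.

We check that $e_p\in\mathcal G$. Otherwise both triples are unions of blocks. There cannot then be three blocks of size two, so by admissibility one triple is a block. It is not $\{1,2,p\}$, by the choice of $a_0$. So $\{3,4,q\}$ is the special class, contradicting that $b_0$ is a pivot.

Twist $a_0$ about another curve on its side of $e_p$ to obtain $a_p\in\mathcal G$ with $a_p\ne a_0$. Obtain $b_p\neq b_0$ in the same way on the other side.

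For $a\in A$, let $X_a\subset L(a)$ be the finite set given by the inductive hypothesis for $F'\cap L(a)$. Put
$$X=\bigcup_{a\in A}X_a.$$
Then $X$ contains $A$, $F$, and all the curves in (i)–(iv).

Let $\varphi\colon X\to\mathcal C(R)$ be a morphism, with $\xi(R)\le\xi$, for which (b) fails. We prove (a).

### Step 1: the maps on links

For $a\in A$, the map $\varphi$ sends $X_a$ into $\mathcal C(R\setminus\varphi(a))$, and $R\setminus\varphi(a)$ has complexity at most $\xi-1$. So the inductive dichotomy applies to $\varphi|_{X_a}$.

Some twin pair in $F$ has distinct images, and it is a twin pair of $L(a)$ for some $a\in A$. For this $a$, alternative (a) holds, so $\varphi|_{X_a}$ is injective. By (ii), alternative (a) then holds for every neighbor of $a$ in $A$. Since $A$ is connected, for every $a\in A$ the map $\varphi|_{X_a}$ extends to an isomorphism
$$\Phi_a\colon\mathcal C(S_a)\to\mathcal C(R\setminus\varphi(a)).$$

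The graph $\mathcal C(S_a)$ is not a join, because it contains a filling pair of curves. So $R\setminus\varphi(a)$ has exactly one non-pants component $R_a$, and $\xi(R_a)=\xi-1$.

Let $S'$ be the component of $R$ containing $R_{a_0}$. It has complexity at least two and contains $\varphi(b_0)$. Any other non-pants component of $R$ would give $R\setminus\varphi(b_0)$ two non-pants components. So we may take $R=S'$, and $\xi(S')=\xi$. If $S'=S_{2,0}$, we use (F1) to replace it by $S_{0,6}$.

### Step 2: matching the scars

**Claim.** *For $a\in\{a_0,b_0\}$, the map $\Phi_a$ is induced by a homeomorphism $h_a\colon S_a\to R_a$ that carries the scars of $a$ in $S_a$ onto the scars of $\varphi(a)$ in $R_a$.*

**The case $\xi\ge4$.** By (F1), every $\Phi_b$ with $b\in A$ is induced by a homeomorphism $h_b$. Let $p$ be a puncture of $S_a$, and take $b\in A$ and $W$ as in Lemma 4.1(6).

We have $h_a(b)=\varphi(b)$ and $h_b(a)=\varphi(a)$. So each of $h_a,h_b$ restricts to a homeomorphism from $W$ to a component of $S'\setminus(\varphi(a)\cup\varphi(b))$. These restrictions agree on $Z_0(W)$. They therefore have the same image, and by Lemma 2.1 they are isotopic. Since $h_b$ carries $a$ to $\varphi(a)$, the puncture $p$ is a scar of $a$ exactly when $h_b(p)=h_a(p)$ is a scar of $\varphi(a)$.

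**The case $\xi=3$.** Here $S'$ is $S_{0,6}$ or $S_{1,3}$. Call a curve on $S'$ *central* if its complement has two non-pants components. By Step 1, no curve of $\varphi(A)$ is central. The link of a non-central curve $x$ is isomorphic to $\mathcal C(S_{0,5})$, and there are two possibilities.

* **(α)** The curve $x$ bounds a twice-punctured disk. Then the central curves in its link are those whose type contains one distinguished puncture $*$. For $S'=S_{0,6}$, this puncture is the scar of $x$. For $S'=S_{1,3}$, use the hyperelliptic isomorphism in (F1).
* **(β)** The curve $x$ is non-separating and $S'=S_{1,3}$. Then the central curves in its link are those of the single type $\{x^+,x^-\}$.

By (F1), each $\Phi_a$, viewed as a map to $\mathcal C(S_{0,5})$, acts on types through a bijection of punctures. Since no curve of $\varphi(A)$ is central, we obtain:

$(\ddagger)$ *If $a\in A$, $M(a)\subset A$, and $\varphi(a)$ is of kind (α), then the puncture of $S_a$ corresponding to $*$ belongs to the type of no pivot adjacent to $a$.*

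*Suppose $S=S_{1,3}$.* The types of pivots in $S_a$ are the six pairs consisting of a scar and an original puncture. They cover all five punctures. By $(\ddagger)$, the curve $\varphi(a)$ is of kind (β) for every $a\in\{a_0,b_0\}\cup M(a_0)\cup M(b_0)$.

Hence for $a\in\{a_0,b_0\}$ we have $R_a\cong S_{0,5}$, and $\Phi_a$ is induced by a homeomorphism $h_a$. The curves in $M(a)$ have non-separating images, so $h_a$ sends each of the six pairs to a pair of the same form. It therefore preserves the bipartition of $K_{2,3}$, and so matches the scars.

*Suppose $S=S_{0,6}$.* We first show that $\varphi(e_p)$ is central for $p=5,6$. The maps $\Phi_{a_0}$ and $\Phi_{b_0}$ are injective, so
$$\varphi(a_0),\ \varphi(b_0),\ \varphi(a_p),\ \varphi(b_p)$$
form an embedded $4$-cycle in the link of $\varphi(e_p)$. But $\mathcal C(S_{0,5})$ has no $4$-cycle, since two distinct curves with a common neighbor fill the four-punctured side of that neighbor. So $\varphi(e_p)$ is central.

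Assume for contradiction that $S'=S_{1,3}$. Two adjacent curves on $S_{1,3}$ cannot both bound twice-punctured disks. So $\varphi(a)$ is of kind (β) for some $a\in\{a_0,b_0\}$. The curves $e_5,e_6$ have different types in $S_a$ and both have central images. This contradicts (β).

Thus $S'=S_{0,6}$. For $a\in\{a_0,b_0\}$, the curve $\varphi(a)$ is of kind (α), and $\Phi_a$ is induced by a homeomorphism $h_a$. By the degree bound for $K$, every original puncture of $S_a$ belongs to the type of a pivot adjacent to $a$. By $(\ddagger)$, $h_a$ sends the scar to the scar. This proves the Claim.

### Step 3: gluing two links

By the Claim, $h_{a_0}$ extends, after isotopy, to a homeomorphism $S\to S'$. If there are two scars, we reglue them. If there is one, both $a_0$ and $\varphi(a_0)$ bound twice-punctured disks, and we extend over these disks. Composing $\varphi$ with the inverse of this homeomorphism, we may assume that $S'=S$ and that $\varphi$ is the identity on $\{a_0\}\cup X_{a_0}$.

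**Observation.** *Let $a,d\in A$ be adjacent, and suppose $\varphi$ is the identity on $\{a\}\cup X_a$. Then $\Phi_d$ is induced by a mapping class $h_d$ of $S_d$, and $h_d$ is a power of $\tau$. Here $\tau$ is the half-twist about $a$ if $a$ bounds a twice-punctured disk in $S_d$, and $\tau=T_a$ otherwise.*

Indeed, $\varphi(d)=d$, so $h_d$ exists by (F1). It fixes $a$. It also fixes each curve of $Z_0(W)\subset X_a\cap X_d$, for every non-pants component $W$ of $S_d\setminus a$. In particular it preserves each such $W$, and there is at least one.

If $a$ does not separate $S_d$, then $\chi(W)=\chi(S_d)\le-3$. If $a$ separates $S_d$, then $h_d$ fixes the unique scar of $a$ in $W$. In both cases $h_d$ is trivial on $W$ by Lemma 2.1. So $h_d$ is supported in an annulus about $a$, or in a twice-punctured disk bounded by $a$. This proves the Observation.

Apply it to $a=a_0$ and $d=b_0$, and write $h_{b_0}=\tau^k$. We claim that $h_{b_0}$ is the restriction of a mapping class $t$ of $S$ fixing $a_0$ and all curves adjacent to $a_0$.

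This is clear if $\tau=T_{a_0}$. It is also clear if $g=0$, since the half-twist is then defined on $S$. In the remaining case $a_0$ is non-separating in $S$, so the disk it bounds in $S_{b_0}$ contains one scar of $b_0$ and one original puncture. By Step 2, $h_{b_0}$ preserves the set of scars. Hence $k$ is even, and we take $t=T_{a_0}^{k/2}$.

After replacing $\varphi$ by $t^{-1}\varphi$, the map $\varphi$ is the identity on $X_{a_0}\cup X_{b_0}$.

### Step 4: propagation

Suppose $\{a,b\}$ and $\{a,d\}$ are joined in $E_0$, and $\varphi$ is the identity on $X_a\cup X_b$. This set contains $a$, so $h_d=\tau^k$ by the Observation.

The witness chosen in (i) lies in $X_b\cap X_d$, so $h_d$ fixes it. It crosses $a$, so $k=0$. Thus $\varphi$ is the identity on $X_a\cup X_d$.

Since $E_0$ is connected, $\varphi$ is the identity on $X$. Undoing the normalizations gives alternative (a). This completes the proof of Proposition 2.3. ∎

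## 6. Proofs of the theorems

### Theorems A and B

Let $\mathcal G=\mathcal D(V)$ with $2g+n\ge5$, or let $\mathcal G=\mathcal N(V)$ with $g\ge3$. Let $F\subset\mathcal G$ be finite. Enlarge $F$ to contain a cut system of meridians and, by Lemma 2.1, a set with trivial pointwise stabilizer. We enlarge it further to rule out alternative (b).

Suppose first that $\mathcal G\ne\mathcal N(V_{3,0})$. We claim there is a multicurve $\sigma\subset\mathcal G$ with $\xi(S)-2$ curves such that $S\setminus\sigma$ has a component $Y\cong S_{0,5}$ with $\mathcal C(Y)\subset\mathcal G$.

Cut along a cut system of meridians, and then cut off twice-punctured disks until five punctures remain. For $\mathcal D(V)$, any such choices work.

For $\mathcal N(V)$, the sphere obtained from the cut system has $g$ blocks of size two and $n$ singletons. At each step, surround one puncture from the largest block and one from another block, using blocks of size two first. If only one block remains, surround any two punctures. All these curves lie in $\mathcal G$, and the blocks merge as in Lemma 4.1(1). Since $2g+n\ge7$, at least two steps are taken. From the second step on, there is a block of size at least four. Every curve on the final five-punctured sphere splits this block, which proves the claim.

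By Section 3, there is a finite $X_Y\subset\mathcal C(Y)$ containing a twin pair, such that every morphism from $X_Y$ to the curve graph of a possibly disconnected surface of complexity at most two is injective. This pair is also a twin pair of $\mathcal G$. Add $\sigma\cup X_Y$ to $F$, and take $X$ from Proposition 2.3.

Let $\varphi\colon X\to\mathcal C(S')$ be a morphism. Then $\varphi(\sigma)$ is a multicurve with $\xi(S)-2$ curves, and $\varphi$ maps $X_Y$ into the curve graph of its complement. So $\varphi|_{X_Y}$ is injective, and (b) fails.

If $\mathcal G=\mathcal N(V_{3,0})$, add to $F$ a twin pair from Lemma 2.2 together with its defining multicurve, and take $X$ from Proposition 2.3. The twins have a common neighbor in $X$. So (b) fails for every locally injective morphism.

In both cases (a) holds. By (F1), $\varphi$ is induced by a homeomorphism $h\colon S\to S'$. It is unique up to isotopy because $X$ has trivial pointwise stabilizer.

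If $\varphi$ takes values in $\mathcal D(V')$, then $h$ carries a cut system of meridians of $V$ to one of $V'$. So $h$ extends over the spots, over the disks of the cut system, and over the remaining ball.

Finally, $\mathcal G$ is countable, so it is an increasing union of finite sets $X$ as above. For a morphism defined on all of $\mathcal G$, uniqueness shows that the resulting homeomorphisms all agree. This proves the statements about the whole graph. Taking $V'=V$ gives $\mathrm{Aut}\,\mathcal G\cong\mathcal H(V)$. ∎

### Theorem C

By (F1), we may assume that neither $S$ nor $S'$ is $S_{1,2}$ or $S_{2,0}$. Then $\chi(S)\le-3$. If $g=0$, then $\mathcal C(S)=\mathcal D(V)$ and Theorem A applies. So assume $g\ge1$.

Each cut system $c$ of $S$ determines a spotted handlebody $V_c$ in which its curves are meridians. Every curve is a meridian of some $V_c$. By the theorem of Hatcher and Thurston ([HT]; see [Wa] for surfaces with holes), any two cut systems are connected by *moves*, each of which replaces one curve by a curve meeting it once.

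Suppose $c=\{c_1,\dots,c_g\}$ and $c'=\{c_1',c_2,\dots,c_g\}$ differ by a move. We construct a finite set $Y(c,c')\subset\mathcal D(V_c)\cap\mathcal D(V_{c'})$ with trivial pointwise stabilizer.

The surface $W=S\setminus(c_2\cup\dots\cup c_g)$ is a torus with at least three punctures. Its separating curves are meridians of both handlebodies. Apply Lemma 2.1 to the set of these curves to obtain $Z_0$.

The boundary of a neighborhood of $c_1\cup c_1'$ is also a common meridian. Its other side has Euler characteristic at most $-2$ and has $c_2,\dots,c_g$ as a cut system. On that side, the construction in Lemma 2.1 gives common meridians $m_i$, for $i\ge2$, such that $m_i$ crosses $c_i$ and no other $c_j$. Put
$$Y(c,c')=Z_0\cup\{c_i,m_i: i\ge2\}.$$
A mapping class fixing these curves is trivial on $W$, so it is a multitwist along $c_2,\dots,c_g$. It fixes each $m_i$, so it is trivial.

Given a finite $F\subset\mathcal C(S)$, choose a finite family of cut systems, connected by moves, whose disk graphs cover $F$. For each $c$ in the family, use Theorem A to choose $X_c\subset\mathcal D(V_c)$ containing $F\cap\mathcal D(V_c)$ and the sets $Y(c,c')$ for all neighbors $c'$ of $c$ in the family. Let $X=\bigcup_cX_c$.

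A morphism $X\to\mathcal C(S')$ is induced on each $X_c$ by a homeomorphism $h_c$. For neighbors $c,c'$, the maps $h_c$ and $h_{c'}$ agree on $Y(c,c')$ and are therefore isotopic. So a single homeomorphism induces the morphism on all of $X$. ∎
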